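\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathcal{A}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[Finite factorization in valuations of polynomial semirings]{On the finite factorization property in \\ valuations of polynomial semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	For a positive real number $\alpha$, let $\nn_0[\alpha]$ be the additive monoid generated by the nonnegative powers of $\alpha$. Correa-Morris and Gotti proved that, for this monoid, the finite factorization property, the bounded factorization property, and the ascending chain condition on principal ideals (ACCP) are equivalent. Their proof distinguishes two cases according to the number of positive conjugates of $\alpha$, and it uses Descartes' Rule of Signs and a theorem of Curtiss. We give a short proof, with no cases, that uses only a minimal counterexample and the formula for a finite geometric sum. As complements, we extend the equivalence to finitely many positive algebraic generators, and we include brief proofs of the known criteria for $\nn_0[\alpha]$ to be atomic, factorial, and length-factorial.
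\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theory of non-unique factorizations has its roots in algebraic number theory, an early landmark being Carlitz's description of class number two in terms of lengths of factorizations~\cite{lC60}. Outside rings of integers, an element may have infinitely many factorizations, and even arbitrarily long ones. The finite and bounded factorization properties exclude these two phenomena. They were introduced for integral domains by Anderson, Anderson, and Zafrullah~\cite{AAZ90}, and for monoids by Halter-Koch~\cite{fHK92}. Writing FFM and BFM for monoids with these properties, and ACCP for the ascending chain condition on principal ideals, one has
\begin{equation} \label{eq:chain}
	\textbf{FFM} \ \Longrightarrow \ \textbf{BFM} \ \Longrightarrow \ \textbf{ACCP} \ \Longrightarrow \ \textbf{atomic},
\end{equation}
and in general no arrow can be reversed.
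\smallskip

This paper is about the additive monoids $\nn_0[\alpha] = \{f(\alpha) : f(X) \in \nn_0[X]\}$, where $\alpha$ is a positive real number. Chapman, Gotti, and Gotti~\cite{CGG20} studied them for rational $\alpha$, and Correa-Morris and Gotti~\cite{CG22} for algebraic $\alpha$; later work includes \cite{ABLST23,CGLY26}. The central result of the paper of Correa-Morris and Gotti, \cite[Theorem~4.11]{CG22}, states that the first two arrows in~\eqref{eq:chain} are equivalences for $\nn_0[\alpha]$. Its content is that the ACCP forces finite factorization, and the original proof of this has two cases. If the minimal polynomial of $\alpha$ has several positive roots, then Descartes' Rule of Signs is used to subtract atoms indefinitely from an element with infinitely many factorizations. If it has only one, then a theorem of Curtiss~\cite{dC18} supplies a multiple of it with exactly one variation of sign, and a chain of ideals is built from the partial sums of the coefficients of that multiple.
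\smallskip

Several related results have appeared since. Zhu~\cite[Section~4]{sZ22} obtained the same equivalence for $\nn_0[\alpha,\alpha^{-1}]$ by reducing it to the theorem above. Polo~\cite{hP22} showed that the bounded and finite factorization properties agree for submonoids of $\rr_{\ge 0}$ with co-well-ordered generating sets. Chen, Gotti, and Yao~\cite{CGY26} showed that they agree for the additive monoid of any finitely generated subsemiring of $\rr_{\ge 0}$, and that they are equivalent to the ACCP when the generators are rational. For the passage from the ACCP to either property with $\alpha$ arbitrary, we know of no earlier proof besides the original one.
\smallskip

Our main goal is to give a shorter and entirely elementary proof (Theorem~\ref{thm:main}). A minimal element with infinitely many factorizations has two factorizations such that every atom of the second is smaller than every atom of the first. Subtracting them term by term produces an element $g$ of $\nn_0[\alpha]$ having $\alpha g$ as a proper divisor, and then $g, \alpha g, \alpha^2 g, \dots$ violates the ACCP. Some of the ingredients come from~\cite{CG22}. Such a pair of factorizations occurs in the first case of the original proof, where it serves to contradict Descartes' Rule. Geometric sums occur in the second case, and geometric chains of ideals occur in \cite[Theorem~4.7]{CG22}. The new step is the term-by-term subtraction, which turns the pair directly into a chain. It makes the minimal polynomial, the division into cases, and the theorems of Descartes and Curtiss all unnecessary.
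\smallskip

We add two complements, neither of which is needed for Theorem~\ref{thm:main}. The first extends the equivalence to finitely many positive algebraic generators (Corollary~\ref{cor:several}). The second, in Section~\ref{sec:factoriality}, is a condensed account of the other characterization theorems of~\cite{CG22}.

\bigskip
\section{Notation and Background}
\label{sec:background}

We write $\nn = \{1,2,\dots\}$ and $\nn_0 = \nn \cup \{0\}$. Throughout, a \emph{monoid} is an additive submonoid of $\rr_{\ge 0}$.

\subsection{Atomic Monoids}

Let $M$ be a monoid, and take $x,y \in M$. We write $y \mid_M x$ if $x - y \in M$, and we call $y$ a \emph{proper divisor} of $x$ if, in addition, $y \neq x$. The latter amounts to the strict inclusion $x + M \subsetneq y + M$ of principal ideals. Thus, $M$ satisfies the \emph{ACCP} when it has no infinite sequence in which each term is followed by one of its proper divisors. In that case, every nonempty subset of $M$ has a \emph{minimal} element, meaning one with no proper divisor in the subset.

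An \emph{atom} is a nonzero element that is not a sum of two nonzero elements, and $\ii(M)$ is the set of atoms. A \emph{factorization} of $x$ is an unordered finite list of atoms, repetitions allowed, with sum $x$; its \emph{length} is the number of terms. We let $\mathsf{Z}(x)$ be the set of factorizations of $x$, so $\mathsf{Z}(0)$ consists of the empty list. The monoid $M$ is \emph{atomic} if no $\mathsf{Z}(x)$ is empty. An atomic monoid is an \emph{FFM} if each $\mathsf{Z}(x)$ is finite, and a \emph{BFM} if the lengths in each $\mathsf{Z}(x)$ are bounded. The next lemma is standard (see \cite[Chapter~1]{GH06}).

\begin{lemma} \label{lem:standard}
	The implications in~\eqref{eq:chain} hold for every monoid.
\end{lemma}

\begin{proof}
	The first is clear. For the second, suppose that $x_{n+1}$ is a proper divisor of $x_n$ for every $n \in \nn_0$ in an atomic monoid. Factoring the summands of $x_0 = (x_0 - x_1) + \dots + (x_{n-1} - x_n) + x_n$ gives a factorization of $x_0$ of length at least $n$, so the monoid is not a BFM. For the third, a minimal element among those with no factorization would be neither $0$ nor an atom. It would then be a sum of two proper divisors, both of which have factorizations, and this is absurd.
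\end{proof}

\subsection{Monoid Valuations of $\nn_0[X]$}

For $\alpha \in \rr_{>0}$, the monoid $\nn_0[\alpha]$ is called in~\cite{CG22} the \emph{monoid valuation} of $\nn_0[X]$ at $\alpha$. It is closed under multiplication. Its elements are the finite sums of powers $\alpha^n$ with $n \in \nn_0$, and so each atom is such a power. Since the sequence $(\alpha^n)_{n \in \nn_0}$ is constant or tends to $0$ or $\infty$, an interval $[\varepsilon, x]$ with $\varepsilon > 0$ contains only finitely many atoms.

\bigskip
\section{The ACCP}
\label{sec:ACCP}

In this section, we prove the main theorem, and then we consider semirings with more than one generator.

\subsection{The Bounded and Finite Factorization Properties}

The following is \cite[Theorem~4.11]{CG22}. It is stated there for algebraic $\alpha$, a hypothesis that our proof does not use.

\begin{theorem} \label{thm:main}
	For each $\alpha \in \rr_{>0}$, the following conditions are equivalent.
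	\begin{enumerate}
		\item[(a)] $\nn_0[\alpha]$ is an FFM.
		\item[(b)] $\nn_0[\alpha]$ is a BFM.
		\item[(c)] $\nn_0[\alpha]$ satisfies the ACCP.
	\end{enumerate}
\end{theorem}

\begin{proof}
	(a) $\Rightarrow$ (b) $\Rightarrow$ (c): See Lemma~\ref{lem:standard}.
	\smallskip

	(c) $\Rightarrow$ (a): Suppose that $M := \nn_0[\alpha]$ satisfies the ACCP, and so is atomic, but is not an FFM. Let $x$ be minimal among the elements with infinitely many factorizations. If an atom $a$ occurs in a factorization of $x$, then $\mathsf{Z}(x-a)$ is finite by minimality. Hence each atom occurs in only finitely many factorizations of $x$.

	Fix a factorization $x = a_1 + \dots + a_r$, and set $\varepsilon := \min\{1, a_1, \dots, a_r\}$. Only finitely many atoms lie in $[\varepsilon, x]$, so some factorization $x = b_1 + \dots + b_s$ avoids them all; that is, $b_1, \dots, b_s < \varepsilon$. This forces $\alpha < 1$ and $s > r$. Therefore
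	\[
		y := (a_1 - b_1) + \dots + (a_r - b_r) = b_{r+1} + \dots + b_s
	\]
	is a nonzero element of $M$. Each difference $a_k - b_k$ has the form
	\[
		\alpha^i - \alpha^j = (1 - \alpha)(\alpha^i + \alpha^{i+1} + \dots + \alpha^{j-1}) \qquad (0 \le i < j),
	\]
	and so $y = (1-\alpha)g$ for some $g \in M$. Then $\alpha^n g = \alpha^{n+1} g + \alpha^n y$ for every $n \in \nn_0$. Thus, each term of $g, \alpha g, \alpha^2 g, \dots$ is followed by a proper divisor, which contradicts the ACCP.
\end{proof}

The second half of the proof is constructive, as the next example shows.

\begin{example}
	Let $\alpha$ be the positive root of $X^3 + X^2 + X - 2$, as in \cite[Example~4.9]{CG22}. Subtracting term by term in $1 + 1 = \alpha + \alpha^2 + \alpha^3$ gives
	\[
		\alpha^3 = (1 - \alpha) + (1 - \alpha^2) = (1-\alpha)(2 + \alpha).
	\]
	Hence the ideals $\alpha^n(2+\alpha) + \nn_0[\alpha]$, for $n \in \nn_0$, form a strictly ascending chain.
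\end{example}

\begin{remark}
	The same proof gives Zhu's theorem for $\nn_0[\alpha, \alpha^{-1}]$. One assumes $\alpha \le 1$, by symmetry, and lets the exponents $i<j$ range over $\zz$.
\end{remark}

\subsection{Several Generators}

With several generators, the atoms need not be powers of a single number. However, a long factorization of an algebraic element still produces a geometric chain, whose ratio is now the product of the atoms in the factorization.

\begin{prop} \label{prop:algebraic}
	Let $M$ be a monoid that contains $1$, is closed under multiplication, and consists of algebraic numbers. If $M$ satisfies the ACCP, then it is a BFM.
\end{prop}

\begin{proof}
	By Lemma~\ref{lem:standard}, $M$ is atomic. Fix a nonzero $x \in M$, and write $c x^d = \sum_{i=0}^{d-1} c_i x^i$ with $c,d \in \nn$ and $c_0, \dots, c_{d-1} \in \zz$. As in Cauchy's bound for the roots of a polynomial, set $C := 1 + \max_i |c_i|$ and $g := 1 + x + \dots + x^{d-1}$. Then
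	\[
		Cg - xg = 1 + (c-1)x^d + \sum_{i=0}^{d-1} (C - 1 - c_i)x^i \in M.
	\]
	Multiplication by an element of $M$ preserves the relation $\mid_M$, so induction gives $x^\ell g \mid_M C^\ell g$ for every $\ell \in \nn$.

	Now let $x = a_1 + \dots + a_\ell$ be a factorization, and set $\mu := a_1 \cdots a_\ell$ and $h := C^\ell g$. Expanding $(a_1 + \dots + a_\ell)^\ell$ shows that $\ell! \, \mu \mid_M x^\ell$, whence $\ell! \, \mu g \mid_M h$. If $\ell! > C^\ell$, then
	\[
		y := h - \mu h = (h - \ell! \, \mu g) + (\ell! - C^\ell)\mu g
	\]
	is a nonzero element of $M$, and the equalities $\mu^n h = \mu^{n+1} h + \mu^n y$, for $n \in \nn_0$, contradict the ACCP. Hence $\ell! \le C^\ell$. Since $C$ does not depend on the factorization, this bounds $\ell$.
\end{proof}

Using a theorem of Evertse, Schlickewei, and Schmidt~\cite{ESS02}, Chen, Gotti, and Yao proved that, for any $\alpha_1, \dots, \alpha_k \in \rr_{>0}$, the additive monoid $\nn_0[\alpha_1, \dots, \alpha_k]$ is a BFM if and only if it is an FFM \cite[Theorem~5.1]{CGY26}. Combining this with Lemma~\ref{lem:standard} and Proposition~\ref{prop:algebraic} gives the following corollary, the only result in this paper that depends on a cited theorem.

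\begin{cor} \label{cor:several}
	If $\alpha_1, \dots, \alpha_k$ are positive algebraic numbers, then the additive monoid $\nn_0[\alpha_1, \dots, \alpha_k]$ satisfies the ACCP if and only if it is a BFM, if and only if it is an FFM.
\end{cor}

\bigskip
\section{Factoriality}
\label{sec:factoriality}

For completeness, we close with the remaining characterizations in~\cite{CG22}, namely, Theorems~4.2, 5.4, and~5.9 there. Their original proofs are already elementary, and what follows is a condensed arrangement of the same ideas. We first describe the atoms.

\begin{prop} \label{prop:atoms}
	Take $\alpha \in \rr_{>0}$, and set $\sigma := |\ii(\nn_0[\alpha])| \in \nn_0 \cup \{\infty\}$. Then $\ii(\nn_0[\alpha]) = \{\alpha^n : 0 \le n < \sigma\}$, and $\nn_0[\alpha]$ is atomic if and only if $1$ is an atom. If $0 < \sigma < \infty$, then $\sigma$ is the least $n \in \nn$ such that $\alpha^n$ is a sum of powers $\alpha^i$ with $0 \le i < n$.
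\end{prop}

\begin{proof}
	We may assume that $\alpha \neq 1$. If $\alpha^n$ is a sum of two nonzero elements, then so is $\alpha^{n+1}$. This gives the description of the atoms, and it shows that there are none unless $1$ is an atom. Suppose that $1$ is an atom. If $\alpha > 1$, then all nonzero elements are at least $1$, so $\nn_0[\alpha]$ satisfies the ACCP and is atomic. If $\alpha < 1$, then an expression of $\alpha^n$ as a sum of two or more powers would involve only exponents larger than $n$, and dividing it by $\alpha^n$ would decompose $1$. Hence every power is an atom, and $\nn_0[\alpha]$ is again atomic. Finally, if $0 < \sigma < \infty$, then $\alpha^\sigma$ is a sum of atoms, while no atom is a sum of other powers.
\end{proof}

An atomic monoid is a \emph{unique factorization monoid} (UFM) if each element has only one factorization. It is \emph{half-factorial} (an HFM) if the factorizations of each element all have the same length, and \emph{length-factorial} (an LFM) if they have pairwise distinct lengths.

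\begin{theorem} \label{thm:factoriality}
	Let $\alpha \in \rr_{>0}$ be algebraic, with minimal polynomial $m(X)$ of degree $d$. The following conditions are equivalent.
	\begin{enumerate}
		\item[(a)] $\nn_0[\alpha]$ is a UFM.
		\item[(b)] $\nn_0[\alpha]$ is an HFM.
		\item[(c)] $\nn_0[\alpha]$ has exactly $d$ atoms.
		\item[(d)] $X^d - m(X) \in \nn_0[X]$.
	\end{enumerate}
	Moreover, $\nn_0[\alpha]$ is an LFM but not a UFM if and only if it has exactly $d+1$ atoms. In particular, if $\nn_0[\alpha]$ is an LFM, then it is finitely generated.
\end{theorem}

\begin{proof}
	The case $\alpha = 1$ is clear, so assume that $\alpha \neq 1$; then $m(1) \neq 0$. Condition~(d) makes $\alpha^d$ a sum of lower powers, so it implies that $\alpha > 1$ and that $1$ is an atom. By Proposition~\ref{prop:atoms}, every condition in the statement therefore implies atomicity, which we now assume. Let $\sigma$ be the number of atoms. The atoms span $\qq(\alpha)$ over $\qq$, so $\sigma \ge d$. Equality holds exactly when $\alpha^d$ is a sum of lower powers, which proves (c) $\Leftrightarrow$ (d).

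	Identify factorizations with polynomials in $\nn_0[X]$ of degree less than $\sigma$, so that the length of a factorization is its value at $1$. Consider the vector space
	\[
		V := \{f(X) \in \qq[X] : \deg f < \sigma \text{ and } f(\alpha) = 0\}
	\]
	and the linear form $\lambda \colon V \to \qq$ given by $\lambda(f) = f(1)$. By separating positive and negative coefficients, we see that $V \cap \zz[X]$ is the set of differences of two factorizations of a common element. After clearing denominators, it follows that $\nn_0[\alpha]$ is a UFM, an HFM, or an LFM precisely when $V = 0$, $\lambda = 0$, or $\lambda$ is injective, respectively. Now $V$ has the basis $\{X^i m(X) : 0 \le i < \sigma - d\}$, and $\lambda$ takes the nonzero value $m(1)$ on each of its members. Hence each of (a) and (b) is equivalent to $\sigma = d$, and being an LFM is equivalent to $\sigma \le d+1$.
\end{proof}

\bigskip
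\end{document}
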